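# The Square-Root Overhead of Iterative Erasure Decoding with Redundant Parity-Checks and Automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximum likelihood (ML) decoder for a random linear $[n,k]$ code recovers the codeword from $k+O(1)$ randomly placed symbols. We determine the order of the overhead that iterative decoding requires when both the code and its parity-check matrix may be chosen freely. For every linear code of rate bounded away from zero and one, and every parity-check matrix with $O(n)$ rows, the overhead is $\Omega(\sqrt n)$. We construct sparse matrices for which it is $O(\sqrt n)$. With $M\le\exp(n^{1/4})$ rows, the overhead is still $\Omega(\sqrt n/\log^{3/2}(2+M/n))$. Consequently, no low-density parity-check code attains the dispersion of the binary erasure channel under iterative decoding, and no automorphism group decoder with polynomially many permutations has overhead below $n^{1/2-o(1)}$. The lower bound rests on a switching lemma for the edge-removal process.

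## I. Introduction

Over the binary erasure channel (BEC), an ML decoder fails when the erased positions contain the support of a nonzero codeword. The iterative *edge-removal* decoder fails when they contain a nonempty *stopping set* [1]. The first event depends only on the code, while the second depends on the parity-check matrix. A long line of work therefore tries to bring iterative decoding close to ML decoding by improving the matrix.

One remedy is to add redundant rows. Schwartz and Vardy [2] asked how many rows remove all stopping sets smaller than the minimum distance, and larger erasure patterns were treated in [3], [4]. Hehn, Milenkovic, Laendner and Huber [5] introduced the stopping redundancy hierarchy to describe this trade-off. They also proposed *automorphism group decoders*, which obtain the effect of redundant rows by permuting the received word, and combined them with the guessing method of [6]. Their simulations show nearly ML performance for short cyclic codes. This leaves a basic question: is there any family of long codes for which a moderate number of checks, permutations and guesses gives the performance that ML decoding attains on the best codes?

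Capacity is too coarse a measure for this question, since edge removal achieves it [7]. A finer measure is the *overhead*, the number of randomly placed symbols beyond $k$ that the decoder needs. Under ML decoding it can be $O(1)$. Luby's LT codes have overhead $O(\sqrt k\log^2k)$, using variable nodes that are not transmitted [8]. For fixed low-density parity-check (LDPC) ensembles, the waterfall has width of order $\sqrt n$ symbols, but its location is bounded away from capacity [9]. Known limitations concern the density of the matrix [10], codes with large dual distance [2], or redundant checks of restricted weight in random regular codes [11]. We know of no earlier polynomial lower bound on the overhead that holds for all codes and all matrices, even without redundant rows.

This paper makes three contributions. The first is such a lower bound, which allows redundant rows and random guesses. The second is a matching construction, so that the optimal overhead with linearly many rows is $\Theta(\sqrt n)$. The third is a set of consequences: limits for every automorphism group decoder, and the order of the loss that iterative decoding incurs in the normal approximation of Polyanskiy, Poor and Verdú [12].

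The lower bound balances two facts. If the decoder has made substantial progress, many further symbols are already determined, and receiving them is wasteful. This is the mechanism behind the area theorem [13]. On the other hand, the onset of progress cannot be tied sharply to the number of received symbols. To prove this, we adapt Razborov's encoding proof [15] of Håstad's switching lemma [14] to a whole run of the decoder. The last step is related to the influence bound for decision trees in [16]. The construction starts from the heavy-tail/Poisson ensemble of [7], and its analysis uses the cut-off technique of [17], [18].

Section II fixes the terminology, and Section III gives the lower and upper bounds. Section IV treats automorphism group decoders, and Section V translates the bounds to the BEC. Section VI lists what remains open. Two proofs are placed in the appendices.

## II. Definitions and Terminology

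Let $\mathcal C$ be a linear $[n,k]$ code with position set $[n]$. Our lower bounds hold over every field, and our constructions are binary. A *parity-check matrix* $H$ is any matrix whose rows span $\mathcal C^\perp$. We identify rows with their supports, write $M$ for their number, and put
$$L=1+\ln(1+M/n).$$
Thus $L=O(1)$ for linearly many rows, and $L=O(\log n)$ for polynomially many.

**Definition II.1.** Given the set $X$ of received positions, the edge-removal decoder repeatedly finds a row with exactly one unknown position and recovers that position. The *closure* $\mathrm{cl}(X)$ is the set of positions known when it stops.

The complement of $\mathrm{cl}(X)$ is the largest stopping set disjoint from $X$. Hence the closure is monotone in $X$ and does not depend on the order of the steps. Every symbol in $\mathrm{cl}(X)$ is a linear function of the symbols in $X$.

Order the positions uniformly at random, and let $X_i$ be the set of the first $i$.

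**Definition II.2.** The *overhead* of $H$ is the least $\Delta$ such that $P\{\mathrm{cl}(X_{k+\Delta})=[n]\}\ge1/2$. We write $\Delta^\star(n,k,M)$ for the least overhead among all parity-check matrices, with at most $M$ rows, of binary $[n,k]$ codes.

**Definition II.3.** A decoder *with $g$ guesses* may do the following at most $g$ times. When edge removal stops, it picks an unknown position uniformly at random and continues with that symbol as an indeterminate. It *succeeds* if it reaches all positions and only one codeword agrees with the received symbols.

**Example II.1.** Any given $n-k-\Delta$ columns of a uniformly random binary $(n-k)\times n$ matrix are dependent with probability less than $2^{-\Delta}$. So there are $[n,k]$ codes for which ML decoding from $X_{k+\Delta}$ fails with probability less than $2^{-\Delta}$.

## III. Bounds on the Overhead

### A. Lower Bounds on the Overhead

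Fix $\delta\in(0,1/2)$. In this subsection and in Appendix A, all constants depend only on $\delta$.

**Theorem III.1.** *Let $\mathcal C$ be a linear $[n,k]$ code with $\delta n\le k\le(1-\delta)n$, and let $H$ be a parity-check matrix of $\mathcal C$ with $M$ rows. For all integers $\Delta,g\ge0$ with $k+\Delta\le n$, the edge-removal decoder with $g$ guesses succeeds on $X_{k+\Delta}$ with probability at most*
$$C\,\big((\Delta+\ln n)L+g\big)\sqrt{L/n}.$$

Let $\beta\in(0,\delta/8]$ be a small constant, chosen in Appendix A, and set
$$\theta=\beta/L,\qquad t=\lfloor\theta n\rfloor,\qquad F(X)=\min\{t,\,|\mathrm{cl}(X)\setminus X|\}.$$
The function $F$ measures the early progress of the decoder. Monotonicity of the closure gives
$$F(X)\le F(X')+|X'\setminus X|\qquad\text{for }X\subseteq X'.\tag{1}$$

We first show that $F$ can be evaluated while many positions remain unseen. Let each position be received independently with probability $q\in[\delta/2,1-\delta/2]$. Independently, let each position be *hidden* with probability $\theta$. An explorer sees the status, received or erased, of every position that is not hidden. It learns the status of a hidden position only by *querying* it.

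The explorer keeps a list $Y$ and a set $D$ of decoded positions, both initially empty. A position is *blocked* if the explorer knows it to be erased and it is not in $D$. A row is *active* if it has exactly one blocked position, or if it has none and contains an unqueried hidden position. Each round has three steps.

1. Select the first active row.
2. Append its positions outside $Y$ to $Y$ in increasing order, querying the hidden ones as they are appended. If $|Y|$ reaches $y=\lfloor\delta n/100\rfloor$, stop at once and declare an *overflow*.
3. If the row now has exactly one blocked position, add that position to $D$.

The exploration also stops when $|D|=t$ or when no row is active.

Each addition to $D$ is a valid edge-removal step. If no row is active, then no row has exactly one erased position outside $D$. Hence $|D|=F(X)$ at the end, unless there is an overflow.

**Lemma III.2.** *Let $n$ be large and $L\le n^{1/3}$. Except with probability $n^{-3}$, there is no overflow and at least $\theta n/2$ hidden positions remain unqueried.*

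The proof is given in Appendix A. The unseen positions blur the total number of received symbols, which has the following effect.

**Lemma III.3.** *Let $n$ be large, $L\le n^{1/3}$, and $\delta/2\le i/(n+1)\le1-\delta/2$. Then*
$$E\,F(X_i)-E\,F(X_{i-1})\le C\sqrt t .$$

*Proof.* Take $q=i/(n+1)$ and let $N=|X|$. Both $i-1$ and $i$ are modes of $N$, so
$$P\{N=i-1\}=P\{N=i\}\ge1/(n+1).$$
Given $N$, the set $X$ is uniform among the sets of that size.

Let $\Pi$ be everything the explorer sees, and let $G$ be the good event of Lemma III.2. Then $\Pi$ determines whether $G$ holds, and on $G$ it determines $F(X)$. Let $U$ be the number of unseen positions, and let $a$ be $i$ minus the number of positions seen to be received. Given $\Pi$, the unseen statuses are independent. So whenever $0\le a\le U$,
$$P\{N=i-1\mid\Pi\}=\lambda\,P\{N=i\mid\Pi\},\qquad \lambda=\frac{a(1-q)}{(U+1-a)\,q}.$$
It follows that $E\,F(X_{i-1})\ge E[1_G\,\lambda F\mid N=i]$, and therefore
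$$E\,F(X_i)-E\,F(X_{i-1})\le t\,E[1_G(1-\lambda)_+\mid N=i]+t(n+1)n^{-3}.\tag{2}$$
If $\lambda<1$, then $U+1-a\ge(1-q)(U+1)$. Thus
$$(1-\lambda)_+\le\frac{|q-a/(U+1)|}{q(1-q)}.\tag{3}$$

Condition on $N=i$ and on the hidden set. Reveal the statuses one at a time, first those that are not hidden and then those that are queried. The fraction of received positions among the unseen ones is a martingale starting at $i/n$. It changes by at most $1/u$ when the number of unseen positions drops from $u+1$ to $u$.

Stop this martingale at the end of the exploration or when $\lceil\theta n/2\rceil$ positions remain unseen, whichever comes first. Its variance is then at most $\sum_{u\ge\theta n/2}u^{-2}\le4/(\theta n)$, and on $G$ its final value is $a/U$. Hence
$$E\big[1_G\,|a/U-i/n|\;\big|\;N=i\big]\le2/\sqrt{\theta n}.$$
On $G$, replacing $a/U$ by $a/(U+1)$ and $i/n$ by $q$ costs $O(1/(\theta n))$. Substituting into (3) and (2) proves the lemma. ∎

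*Proof of Theorem III.1.* Put $\epsilon=((\Delta+\ln n)L+g)\sqrt{L/n}$. We may assume that $\epsilon$ is below a small constant, since otherwise the claim is trivial. Then $n$ is large and $L\le n^{1/3}$. Set
$$m=k+\Delta,\qquad j=\lceil32(\Delta+\ln n)\,n/t\rceil,\qquad j'=4g+\lceil32\ln n\rceil .$$
We have $j+j'=O(\epsilon\sqrt t)$, so $j+j'\le t/4$. Lemma III.3 applies to every $i$ with $m-j<i\le m+j'$, and $n-m-j'\ge2t$. We distinguish three events.

*Early progress: $F(X_{m-j})>t/2$.* Let $Z$ be the number of positions of $X_m\setminus X_{m-j}$ that lie in $\mathrm{cl}(X_{m-j})$. The symbols in $X_m$ have rank at most $m-Z$, so success requires $Z\le\Delta$. Given $X_{m-j}$, the variable $Z$ is hypergeometric with mean at least $jt/(2n)\ge16(\Delta+\ln n)$. By the Chernoff bound, this event and success occur together with probability at most $n^{-2}$.

*Late progress: $F(X_{m+j'})<3t/4$.* Realize each guess as the earliest position in the random order that is still unknown. Then, for $i\ge m$, position $i+1$ of the order must be guessed exactly when it lies outside $\mathrm{cl}(X_i)$.

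By (1), on this event $F(X_i)<t$ for $m\le i\le m+j'$. Whenever $F(X_i)<t$, the next position lies in $\mathrm{cl}(X_i)$ with conditional probability at most $t/(n-i)\le1/2$. By the Azuma–Hoeffding inequality, outside an event of probability $e^{-j'/8}\le n^{-4}$, at least $j'/4>g$ guesses are needed. The decoder then fails.

*Neither event.* Here $F(X_{m+j'})-F(X_{m-j})\ge t/4$. By (1), the variable $F(X_{m+j'})-F(X_{m-j})+j+j'$ is always nonnegative. Markov's inequality and Lemma III.3 bound the probability of this case by
$$\frac4t\,(j+j')(C\sqrt t+1)=O(\epsilon).$$

Adding the three bounds completes the proof. ∎

### B. Upper Bounds on the Overhead

**Theorem III.4.** *For all $\delta\in(0,1/2)$ and $\eta>0$ there is a constant $K$ with the following property. For all large $n$ and all $p\in[\delta,1-\delta]$, there is a binary matrix with $n$ columns, at most $pn+K\sqrt n$ rows and $O(n\log n)$ nonzero entries, for which edge removal on the BEC with erasure probability $p$ fails with probability at most $\eta$.*

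The main part of the matrix has $\lceil pn\rceil$ rows and is critical throughout the decoding process. Random fluctuations would stop the decoder on this part alone. We add $O(\log n)$ small blocks of rows, each of which becomes usable at one scale and compensates for the fluctuations at that scale. Their sizes sum to $O(\sqrt n)$. The proof is given in Appendix B.

**Corollary III.5.** *Let $\delta n\le k\le(1-\delta)n$ and $2n\le M\le\exp(n^{1/4})$, with $n$ large. There are constants $c,C>0$, depending only on $\delta$, such that*
$$c\,\sqrt n/L^{3/2}\le\Delta^\star(n,k,M)\le C\sqrt n .$$
*In particular, $\Delta^\star=\Theta(\sqrt n)$ if $M=O(n)$, and $\Delta^\star=n^{1/2-o(1)}$ if $M=\exp(n^{o(1)})$.*

*Proof.* The lower bound is Theorem III.1 with $g=0$, because $\ln n=o(\sqrt n/L^{3/2})$.

For the upper bound, apply Theorem III.4 with $\delta/2$ in place of $\delta$, with $\eta=1/4$, and with $pn=n-k-K\sqrt n$. Append rows until the rank is $n-k$. The result has at most $2n$ rows. By Chebyshev's inequality, the channel delivers at most $k+(K+1)\sqrt n$ symbols with probability at least $3/4$. Monotonicity shows that this many random symbols suffice with probability at least $1/2$. ∎

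## IV. Case Study: Automorphism Group Decoders

An automorphism group decoder [5] stores a parity-check matrix with $n-k$ rows and uses a set $S$ of automorphisms of the code. When edge removal stops, it permutes the word and continues, until no member of $S$ helps. Such a decoder computes the closure for the matrix obtained by stacking $|S|$ permuted copies of the stored one. That matrix has at most $n|S|$ rows, so Theorem III.1 gives the following.

**Corollary IV.1.** *Let $\delta n\le k\le(1-\delta)n$. Suppose that an automorphism group decoder with $g$ guesses succeeds on $X_{k+\Delta}$ with probability at least $1/2$. Then, for a constant $c=c(\delta)>0$,*
$$(\Delta+\ln n)L_S+g\ \ge\ c\sqrt{n/L_S},\qquad\text{where } L_S=1+\ln(1+|S|).$$

**Example IV.1.** The decoders $\mathrm{AGD}_A$ and $\mathrm{AGD}_B$ of [5] use cyclic shifts and multipliers, so $|S|\le n^2$. Without guessing, their overhead is $\Omega(\sqrt n/\log^{3/2}n)$ for every cyclic or extended cyclic code and every stored matrix. To bring the overhead down to $n^{1/2-\epsilon}$, for fixed $0<\epsilon<1/2$, they need $\Omega(\sqrt{n/\log n})$ random guesses.

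**Example IV.2.** Without guessing, overhead $n^{1/2-\epsilon}$ requires $\exp(\Omega(n^{2\epsilon/3}))$ automorphisms or rows, whatever the code. In the language of redundancy hierarchies [4], [5], this many rows are needed to correct even half of the patterns of $n-k-\lceil n^{1/2-\epsilon}\rceil$ erasures.

**Example IV.3.** Consider a binary generalized LDPC code with $O(n)$ component codes of length at most $b$, each decoded optimally. This is edge removal on the matrix of all dual codewords of the components, so $L=O(b)$. For $b\le n^{1/5}$, the overhead is $\Omega(\sqrt n/b^{3/2})$.

These statements are asymptotic. They do not conflict with the results of [5] for short codes such as the Golay code.

## V. Performance over the BEC

Fix an erasure probability $p\in(0,1)$ and a frame error rate $\eta\in(0,1)$. With $\Phi$ the standard normal distribution function, put
$$k_0=n(1-p)+\sqrt{np(1-p)}\;\Phi^{-1}(\eta).$$
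Under ML decoding, the largest achievable number of information bits is $k_0+O(1)$ [12]. A family of codes and decoders *attains the dispersion* if it achieves $k_0-o(\sqrt n)$.

Let $k^\star(n,M)$ be the largest dimension of a binary code that has a parity-check matrix with at most $M$ rows whose frame error rate under edge removal is at most $\eta$.

**Theorem V.1.** *There are constants $c,C>0$, depending only on $p$ and $\eta$, such that for large $n$ and $n\le M\le\exp(n^{1/4})$,*
$$k_0-C\sqrt n\ \le\ k^\star(n,M)\ \le\ k_0-c\,\sqrt n/L^{3/2}.$$
*In particular, edge removal on $O(n)$ rows never attains the dispersion, and the best such codes fall short of $k_0$ by $\Theta(\sqrt n)$ bits.*

*Proof.* The first inequality follows from Theorem III.4.

For the second, let $k=k^\star(n,M)$, let $N$ be the number of received symbols, and put $z=(k-n(1-p))/\sqrt{np(1-p)}$. The first inequality and the bound $P\{N<k\}\le\eta$ show that $z$ is bounded.

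By Theorem III.1, there is an integer $\Delta_0=\Theta(\sqrt n/L^{3/2})$ such that decoding fails with conditional probability at least $1/2$ given any value $N\le k+\Delta_0$. The Berry–Esseen theorem gives
$$\eta\ge P\{N<k\}+\tfrac12P\{k\le N\le k+\Delta_0\}\ge\Phi(z)+\frac{c'\Delta_0-O(1)}{\sqrt n}$$
for some $c'>0$. Since $\Delta_0\to\infty$ and $\Phi$ is Lipschitz, $\Phi^{-1}(\eta)-z=\Omega(\Delta_0/\sqrt n)$. This is the claim. ∎

## VI. Conclusions

With linearly many parity-checks, the optimal overhead of iterative erasure decoding is $\Theta(\sqrt n)$, whereas that of ML decoding is bounded. Polynomially many redundant rows or automorphisms can reduce it by at most a factor $O(\log^{3/2}n)$.

Three questions remain open. We do not know whether superlinearly many rows give any asymptotic reduction, and hence whether they can attain the dispersion. The lower bound does not cover graphs with untransmitted variable nodes, such as those of LT and polar codes. Finally, it covers random guesses, but not guesses selected by inspecting the residual graph.

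## Appendix A: Proof of Lemma III.2

Put $\kappa=\delta/2$. Both statuses have probability at least $\kappa$, and $y\le\kappa n/50$. Let $Q$ be the number of queries.

**The number of queries.** A *view* $\rho$ marks each position as received, erased or hidden. A run with exactly $j\ge1$ queries is determined by its view $\rho$ and its sequence $\alpha$ of $j$ answers.

Form a new view $\rho'$ by giving an artificial status to each queried position. The positions queried in a round are declared received, with one exception: if the selected row had no blocked position at the start of the round, the first position queried is declared erased. Let $I\subseteq[y]$ be the set of places that the queried positions occupy in the list $Y$.

We claim that $(\rho',I,\alpha)$ determines $\rho$. We replay the rounds until all $j$ queries are accounted for. Suppose that the earlier rounds have been replayed, so that we know $Y$, $D$ and the true statuses on $Y$. Call a position outside $D$ *apparently blocked* if it lies in $Y$ and is truly erased, or lies outside $Y$ and is erased in $\rho'$. Every blocked position is apparently blocked, and any other apparently blocked position is hidden and not yet queried.

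A row preceding the selected row is inactive. It either has at least two blocked positions, or has no blocked position and no unqueried hidden position. So it has at least two apparently blocked positions, or none.

The selected row has exactly one, by the definition of $\rho'$. This includes a round cut short by an overflow, since the hidden positions that it does not reach remain hidden in $\rho'$. Such a round is replayed only if it makes a query.

Thus the selected row is the first row with exactly one apparently blocked position. We extend $Y$ accordingly, read from $I$ which new positions were hidden, read their statuses from $\alpha$, and update $D$. This proves the claim.

The run has probability $P(\rho)P(\alpha)$, where $P(\alpha)$ is the product of the probabilities of the $j$ statuses. Since $\theta\le1/2$, we have $P(\rho)\le(2\theta/\kappa)^jP(\rho')$. Summing over $\rho'$, $I$ and $\alpha$ gives
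$$P\{Q=j\}\le\binom yj\Big(\frac{2\theta}\kappa\Big)^j\le\Big(\frac{2e\theta y}{\kappa j}\Big)^j .$$
For $j\ge\theta n/4$, this is at most $(8e/50)^j\le2^{-j}$. Hence $P\{Q\ge\theta n/4\}\le2\cdot2^{-\theta n/4}$.

**Overflow.** Suppose that there is an overflow and $Q<\theta n/4$. Every completed round makes a query or decodes a position, so there are at most $t+Q+1\le2\theta n$ rounds. Each round adds to $Y$ at most one erased position that is not hidden. Thus $Y$ contains at most $3\theta n\le3\beta n$ erased positions.

The set $Y$ has size $y$. It is determined by the last row and the unordered set of earlier rows. The logarithm of the number of possibilities for $Y$ is therefore at most
$$\ln M+2\theta n\ln\frac{e(M+n)}{2\theta n}\ \le\ o(n)+2\beta n\Big(2+\ln\frac1{2\beta}\Big).$$
Choose $\beta$ so small that, for large $n$, this is at most $\kappa y/16$ and $3\beta n\le\kappa y/2$. A fixed set of size $y$ contains at most $\kappa y/2$ erased positions with probability at most $e^{-\kappa y/8}$. By the union bound, an overflow with $Q<\theta n/4$ has probability at most $e^{-\kappa y/16}$.

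Finally, fewer than $3\theta n/4$ positions are hidden with probability at most $e^{-\theta n/32}$. Since $\theta n\ge\beta n^{2/3}$, the three exceptional probabilities sum to less than $n^{-3}$. ∎

## Appendix B: Proof of Theorem III.4

We use two standard facts. The second describes the structure used in [19].

**Lemma B.1.** *Let $(Y_i,\tau_i)$ be independent pairs of real random variables. Let $Z(u)=\sum_iY_i1\{\tau_i\le u\}$, or the same sum with $1\{\tau_i>u\}$. Then*
$$E\sup_u|Z(u)-EZ(u)|^2\le16\sum_iEY_i^2 .$$

*Proof.* Symmetrization with independent random signs costs a factor four. Given the pairs, the symmetrized process runs through partial sums of independent centered variables. Doob's inequality costs another factor four. ∎

A *block of capacity $s$* on a set of columns consists of three groups of $20s$ rows. Each of these columns has a one in a uniformly random row of each group, with all choices independent. The other columns are zero in the block.

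**Lemma B.2.** *Edge removal on such a block recovers any fixed set of at most $s$ of its columns, except with probability $O(1/s)$.*

*Proof.* A stopping set of size $j$ has $j\ge2$ and occupies at most $j/2$ rows of each group. The union bound gives
$$\sum_{j=2}^s\Big(\frac{es}j\Big)^j\Big(\frac{ej}{40s}\Big)^{3j/2}\le\sum_{j=2}^s\Big(\frac j{400s}\Big)^{j/2}=O(1/s).\qquad∎$$

**The matrix.** Let $r=\lceil pn\rceil$, and let $A\ge1$ be a constant to be fixed at the end. For $0<u<1$, define
$$\psi(u)=-u\ln(1-u)=\sum_{d\ge2}\frac{u^d}{d-1},\qquad w(u)=A\sqrt r\Big(\frac u{1-u}\Big)^{3/4},\qquad\sigma(u)=\frac{(1-u)w(u)}{ru^2}.$$
For integer $\ell$, put $u_\ell=e^\ell/(1+e^\ell)$, $I_\ell=(u_{\ell-1},u_\ell]$ and $\sigma_\ell=\sigma(u_{\ell-1})$. The function $\sigma$ is decreasing. Each of $u$, $1-u$, $\psi$, $w$, $\sigma$ varies by at most an absolute constant factor on $I_\ell$.

A *stage* is an integer $\ell$ with $-\frac14\ln n\le\ell\le0.6\ln n$. Let $u_-$ and $u_+$ be the endpoints of the union of the intervals $I_\ell$ over all stages. Uniformly on $[u_-,u_+]$,
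$$\sigma=o(1),\qquad\frac{u\sigma}{1-u}=o(1),\qquad w=o(r\psi).\tag{4}$$

The random matrix has four parts.

1. For each $d\ge2$, give $n_d=\lfloor n/(d(d-1))\rfloor$ columns $d$ *sockets* each. Attach every socket to an independent, uniformly chosen one of $r$ *main rows*. Entries are taken modulo two. All degrees are at most $\sqrt n+1$.
2. Each of the at most $2\sqrt n$ remaining columns gets a row of weight one. These columns are recovered at once.
3. For each stage $\ell$, mark each column of degree $d$ independently with probability $1-e^{-8\sigma_\ell d}$. Add a block of capacity $s_\ell=\lceil32\sigma_\ell\,r\psi(u_\ell)\rceil$ on the marked columns.
4. Add a final block of capacity $\lceil2r\psi(u_-)\rceil=\Theta(\sqrt n)$ on all columns.

The capacity $s_\ell$ is of order $A\sqrt r\,e^{3\ell/4}$ for $\ell\le0$, and of order $A\sqrt r\,(1+\ell)e^{-\ell/4}$ for $\ell\ge0$. So $\sum_\ell s_\ell=O(A\sqrt n)$, and each $s_\ell$ is $\Omega(n^{0.3})$. The matrix has $pn+O(A\sqrt n)$ rows and $O(n\log n)$ nonzero entries.

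**Generating the main rows during decoding.** Give each main row an independent Poisson process of rate one on $(0,\infty)$. A point at $z$ has *level* $1-e^{-z}$, and the points with $z\le n$ are the *slots* of the row. With probability $1-o(1)$, every row has at least two slots and there are more slots than sockets. Add dummy sockets to equalize the two numbers. A uniform matching of sockets to slots then attaches the real sockets to independent uniform rows, as required.

Give every socket an independent uniform *label* in $(0,1)$. A column is *alive* if it is erased and not yet recovered. A socket is *dead* unless it belongs to an alive column. We build the matching by repeating the following rule.

- **(a)** If some row has exactly one unmatched slot, match that slot to the unmatched socket with the largest label. If this socket belongs to an alive column, recover the column.
- **(b)** Otherwise, match the first unmatched dead socket to the unmatched slot of highest level. If there is no such socket, the process *halts*.

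When no step (a) is available, the *current level* is the highest level of an unmatched slot, or zero if there is none. As soon as the current level is at most $u_\ell$, we use block $\ell$ to recover the alive columns marked at stage $\ell$. When it is at most $u_-$, we use the final block and finish.

All matched sockets are dead, so the recovery in (a) is a valid edge-removal step. Given the history, the unexamined labels are exchangeable, and so are the unexamined levels. Each partner is therefore uniform among those available. Completing the matching uniformly at the end gives a uniform matching, independent of the erasures and of the blocks.

Let $B(u)$ be the number of points of level at most $u$ in rows that have at least two such points. At current level $u$, exactly $B(u)$ sockets are unmatched. Halting requires all of them to belong to alive columns.

Let $x$ be the label of the last socket matched in a step (a), with $x=1$ initially. Let $\tau_i$ be the second lowest level in row $i$. Step (a) for this row occurs just after the slot at level $\tau_i$ is matched, when $B(\tau_i)-1$ sockets are unmatched. Their labels are conditionally independent and uniform on $(0,x)$. So the step multiplies $x$ by $\exp(-\xi_i/(B(\tau_i)-1))$, where the $\xi_i$ are independent standard exponential variables, independent of the Poisson processes. For rows not reached by the process, we draw $\xi_i$ afresh. At current level $u$,
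$$\ln(1/x)\ge\sum_{i:\,\tau_i>u}\xi_i/B(\tau_i).\tag{5}$$

**Three estimates.** For a stage $\ell$, let $\Lambda_\ell(u)$ count the sockets of the erased columns that are unmarked at stage $\ell$ and have all labels at most $ue^{5\sigma_\ell}$. We claim that, except with probability $O(A^{-2})$,
$$|B(u)-r\psi(u)|\le w(u)\qquad(0<u<1),\tag{6}$$
$$\sum_{i:\,\tau_i>u}\frac{\xi_i}{r\psi(\tau_i)+w(\tau_i)}\ge\ln\frac1u-5\sigma(u)\qquad(0<u<1),\tag{7}$$
$$\Lambda_\ell(u)\le r\psi(ue^{-3\sigma_\ell})+w(u)\qquad(\ell\text{ a stage},\ u\in I_\ell).\tag{8}$$

For (6), put $z=-\ln(1-u)$, so that $EB(u)=rz(1-e^{-z})=r\psi(u)$. Write $B=2K_2+\sum_{j\ge3}K_j$, where $K_j(u)$ counts the rows with at least $j$ points of level at most $u$. By Lemma B.1 and Minkowski's inequality, the largest deviation of $B$ up to level $u$ has $L^2$ norm
$$O\Big(\sqrt r\sum_{j\ge2}P\{\mathrm{Poisson}(z)\ge j\}^{1/2}\Big)=O(z\sqrt r)=O\Big(u\sqrt{\frac r{1-u}}\Big).$$

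For (7), the density of $\tau_i$ is $\psi(v)/v$, and $\psi(v)\ge v^2$. The mean of the sum is therefore at least
$$\int_u^1\Big(1-\frac{w(v)}{r\psi(v)}\Big)\frac{dv}v\ \ge\ \ln\frac1u-\frac A{\sqrt r}\int_u^1v^{-9/4}(1-v)^{-3/4}\,dv\ \ge\ \ln\frac1u-4\sigma(u).$$
The last step uses $-\sigma'(v)\ge\frac14Ar^{-1/2}v^{-9/4}(1-v)^{-3/4}$. The second moments of the terms sum to at most $(2/r)\int_u^1v^{-3}dv\le2(1-u)/(ru^2)$.

For (8), a column of degree $d$ is counted with probability at most $p(ue^{-3\sigma_\ell})^d$. Since $pn_d\le r/(d(d-1))$, the mean is at most $r\psi(ue^{-3\sigma_\ell})$. The second moments of the terms sum to at most $2ru^2/(1-u)$.

The permitted deviations in (6), (7) and (8) are $w$, $\sigma$ and $w$. In each case, Lemma B.1 shows that the largest deviation on $I_\ell$, divided by the permitted one, has $L^2$ norm $O\big((u_\ell(1-u_\ell))^{1/4}/A\big)$. Chebyshev's inequality and the convergence of $\sum_{\ell\in\mathbb Z}\sqrt{u_\ell(1-u_\ell)}$ prove the claim.

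**The blocks succeed.** Assume (6). When block $\ell$ is used, the alive columns have at most $B(u_\ell)\le2r\psi(u_\ell)$ sockets. The marks and the block of this stage are independent of the history. So the number of marked alive columns is a sum of independent indicators with mean at most $s_\ell/2$.

By Chebyshev's inequality and Lemma B.2, the block recovers all of these columns except with probability $O(1/s_\ell)$. When the final block is used, at most $B(u_-)\le2r\psi(u_-)$ columns are alive, and Lemma B.2 applies again. The total probability that some block fails is $o(1)$.

**The process does not halt.** Assume (6)–(8), and that the blocks used so far have succeeded.

For $u>u_+$, we have $B(u)\ge B(u_+)\ge(0.6-o(1))\,r\ln n$. The total number of sockets in erased columns has mean at most $(0.5+o(1))\,r\ln n$ and variance $O(n^{3/2})$. With probability $1-o(1)$, halting above level $u_+$ is therefore impossible.

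Now let the current level $u$ lie in $I_\ell$ for a stage $\ell$. By (5), (6) and (7), we have $x\le ue^{5\sigma_\ell}$. Every alive column is unmarked at stage $\ell$ and has all its labels at most $x$. So the alive columns have at most $\Lambda_\ell(u)$ sockets. By (4),
$$r\psi(u)-r\psi(ue^{-3\sigma_\ell})\ \ge\ ru\ln\Big(1+\frac{u(1-e^{-3\sigma_\ell})}{1-u}\Big)\ \ge\ (3-o(1))\,w(u).$$
Together with (6) and (8), this gives $\Lambda_\ell(u)<B(u)$. A dead unmatched socket exists, and the process continues.

Thus the process reaches the final block and recovers every column, except with probability $O(A^{-2})+o(1)$. Choose $A$ so that this is at most $\eta$ for large $n$. Some matrix in the ensemble then has the required frame error rate. ∎

## References

[1] C. Di, D. Proietti, I. E. Telatar, T. J. Richardson and R. L. Urbanke, "Finite-length analysis of low-density parity-check codes on the binary erasure channel," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

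[2] M. Schwartz and A. Vardy, "On the stopping distance and the stopping redundancy of codes," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[3] H. D. L. Hollmann and L. M. G. M. Tolhuizen, "On parity-check collections for iterative erasure decoding that correct all correctable erasure patterns of a given size," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] Y. Yakimenka, V. Skachek, I. E. Bocharova and B. D. Kudryashov, "Stopping redundancy hierarchy beyond the minimum distance," arXiv:1804.06770.

[5] T. Hehn, O. Milenkovic, S. Laendner and J. B. Huber, "Permutation decoding and the stopping redundancy hierarchy of cyclic and extended cyclic codes," arXiv:0708.0905.

[6] H. Pishro-Nik and F. Fekri, "On decoding of low-density parity-check codes over the binary erasure channel," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[7] M. G. Luby, M. Mitzenmacher, M. A. Shokrollahi and D. A. Spielman, "Efficient erasure correcting codes," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

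[8] M. Luby, "LT codes," in *Proc. FOCS*, 2002.

[9] A. Amraoui, A. Montanari, T. Richardson and R. Urbanke, "Finite-length scaling for iteratively decoded LDPC ensembles," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[10] I. Sason and R. Urbanke, "Parity-check density versus performance of binary linear block codes over memoryless symmetric channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[11] J. Zhu, "Limits of weight-bounded redundant checks for peeling decoding of random regular LDPC codes," arXiv:2610.05260.

[12] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[13] C. Méasson, A. Montanari and R. Urbanke, "Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[14] J. Håstad, "Almost optimal lower bounds for small depth circuits," in *Proc. STOC*, 1986.

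[15] A. A. Razborov, "Bounded arithmetic and lower bounds in Boolean complexity," in *Feasible Mathematics II*, 1995.

[16] R. O'Donnell and R. A. Servedio, "Learning monotone decision trees in polynomial time," *SIAM J. Comput.*, vol. 37, 2007.

[17] S. Janson and M. J. Luczak, "A simple solution to the $k$-core problem," *Random Structures & Algorithms*, vol. 30, 2007.

[18] J. H. Kim, "Poisson cloning model for random graphs," in *Proc. International Congress of Mathematicians*, 2006.

[19] M. T. Goodrich and M. Mitzenmacher, "Invertible Bloom lookup tables," in *Proc. Allerton Conference*, 2011.
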